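\documentclass[a4paper, amsfonts, amssymb, amsmath, reprint, showkeys, nofootinbib, aps]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\!\langle #2|}

\begin{document}

\title{Understanding How Errors in Quantum Instruments Accumulate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noisy mid-circuit measurement (MCM) is described by a quantum instrument (QI), with one transfer matrix per outcome. Inspecting these matrices shows which errors are present, but not how much harm they can do in a circuit with many MCMs. Adding diamond distances can overestimate the harm by an unbounded factor. This Note determines it up to universal constants. For any list of instruments and any reference models, the worst-case error over all adaptive circuits lies between $\min\{1,b\}/15$ and $4b$, where $b$ solves an equation containing one single-use norm per instrument. When the references are projective measurements of any rank, two numbers computed directly from the transfer matrices suffice: one adds linearly and the other adds in quadrature. The constants do not depend on the dimension, the number of outcomes, the number of instruments, or the size of the errors.
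\end{abstract}

\keywords{Quantum Instruments, Error Accumulation, Diamond Norm}

\maketitle

\section{Introduction to Error Accumulation}\label{sec:intro}

An error in a terminating measurement corrupts a classical result. An error in a mid-circuit measurement (MCM) is also passed to the rest of the circuit, through the post-measurement state and through feed-forward. Both effects are contained in a \emph{quantum instrument} (QI) \cite{Davies},
\begin{equation}
\I(\rho)=\sum_m \E_m(\rho)\otimes\kb{m}{m}~,
\end{equation}
where the maps $\E_m$ are completely positive (CP) and their sum preserves the trace. On $n$ qubits, with $d=2^n$, each $\E_m$ has a Pauli transfer matrix (PTM) $\Lambda^{(m)}_{PQ}=\Tr[P\E_m(Q)]/d$. Hashim \cite{Hashim} explained how to read the assignment fidelity, the measurement axis, and the post-measurement state of a single-qubit MCM from these matrices, and left open whether benchmarks of MCMs predict circuit performance. We make this reading quantitative for arbitrary instruments by finding the largest error that they can cause in a circuit.

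Formally, consider $N$ locations, all of finite dimension. Location $k$ has an actual instrument $\I_k$ and a \emph{reference} instrument $\J_k$ with the same input and output spaces. The reference may be an ideal target or a noisy model. Gates, state preparations, and terminating measurements are special cases. A \emph{circuit} prepares a state and visits the locations in order. Between visits it applies arbitrary channels, which may use earlier outcomes and any amount of quantum memory. Let $\rho_\I$ and $\rho_\J$ be its outputs with the actual and the reference instruments. The \emph{worst-case circuit error} is the strategy distance \cite{Chiribella,Gutoski}
\begin{equation}
D=\sup_{\text{circuits}}\tfrac12\|\rho_\I-\rho_\J\|_1~.
\end{equation}
Circuits that use all locations in parallel achieve
\begin{equation}
D_\parallel=\tfrac12\Big\|\bigotimes_k\I_k-\bigotimes_k\J_k\Big\|_\diamond\le D~.
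\end{equation}
The standard semidefinite programs for $D$ and $D_\parallel$ have size exponential in $N$.

Writing $\Delta_k=\I_k-\J_k$, the usual substitute is the bound $D\le\frac12\sum_k\|\Delta_k\|_\diamond$ \cite{AKN}. Other upper bounds follow from the Bures distance \cite{YuanFung,Huang}. Section~\ref{sec:post} shows that neither the single-use diamond distances nor even the exact $N$-use Bures distance determines $D$ up to a constant. For a single MCM, McLaren, Graydon, and Wallman \cite{McLaren} found the diamond distance exactly for uniform stochastic noise, while their general upper bound carries a factor of the dimension. Constant-factor estimates for many locations were recently obtained for product distributions \cite{Avital} and product quantum states \cite{He}. These are the cases in which no location has an input, so entangled probes and adaptivity play no role. Theorem~\ref{thm:budget} below gives such an estimate for all instruments and all circuits. Theorem~\ref{thm:proj} gives a closed form for projective targets.

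\section{Modeling Circuit Errors with an Error Budget}\label{sec:budget}

We need the diamond norm of maps that do not preserve Hermiticity:
\begin{equation}
\|\F\|_\diamond=\max_{\|A\|_1\le1}\|(\F\otimes\id)(A)\|_1~,
\end{equation}
where $A$ need not be Hermitian. An ancilla of the input dimension suffices, and channels have norm $1$. If $\F$ does preserve Hermiticity, the maximum is attained on a state \cite[Sec.~3.3]{Watrous}. An unmarked norm denotes the operator norm or the length of a vector.

For each location, we scale the error by an \emph{imaginary} factor and record how much the norm grows:
\begin{equation}
g_k(r)=\|\J_k+ir\Delta_k\|_\diamond-1~,\qquad r\in\mathbb R~.
\end{equation}
The \emph{error budget} is
\begin{equation}\label{eq:b}
b=\inf\Big\{\lambda>0:\ \sum_k g_k(1/\lambda)\le1\Big\}~.
\end{equation}

\begin{theorem}\label{thm:budget}
For all instruments $\I_1,\dots,\I_N$ and references $\J_1,\dots,\J_N$,
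\begin{equation}
\tfrac1{15}\min\{1,b\}\le D_\parallel\le D\le\min\{1,4b\}~.
\end{equation}
\end{theorem}

The shape of $g_k$ thus decides how errors combine. They add linearly where $g_k$ is linear, and in quadrature where it is quadratic. The condition in Eq.~\eqref{eq:b} can be written as
\begin{equation}
\sum_k\|\lambda\J_k+i\Delta_k\|_\diamond\le(N+1)\lambda~.
\end{equation}
Each norm is a semidefinite minimization whose constraints are linear in the map \cite{WatrousSDP}. Hence $b$ is the value of one semidefinite program of size linear in $N$.

The theorem also covers a location at which feed-forward selects one of several instruments. Treat the classical selection as part of the input. The diamond norm of a classically controlled map is the largest norm of a branch, so $g_k$ is the maximum over the choices.

To prove the theorem, call a pair $(A,U)$ with $\|A\|_1\le1$ and $\|U\|\le1$ a \emph{test}. Its value on a map $\F$ is
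\begin{equation}
\tau(\F)=\Tr[U(\F\otimes\id)(A)]~,
\end{equation}
so that $\|\F\|_\diamond=\max_\tau|\tau(\F)|$. We use four properties:
\begin{itemize}
\item The \emph{trivial} test, in which $A$ is a state and $U=\Id$, has value $1$ on every instrument.
\item A test can be multiplied by a phase. Replacing $(A,U)$ by $(A^\dagger,U^\dagger)$ conjugates its value on every Hermiticity-preserving map.
\item A convex mixture of tests is a test. Add a flag to the ancilla, and take $tA\oplus(1-t)A'$ and $U\oplus U'$.
\item A tensor product of tests is a test. Therefore
\begin{equation}\label{eq:product}
2D_\parallel\ge\Big|\prod_k\tau_k(\I_k)-\prod_k\tau_k(\J_k)\Big|~.
\end{equation}
\end{itemize}
Physically, if $A_k=\kb{\psi_k}{\phi_k}$ and $U_k$ is unitary, the product test is an interference experiment on a cat state, proportional to $\ket0\bigotimes_k\ket{\phi_k}+\ket1\bigotimes_k\ket{\psi_k}$.

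The first two properties show that the convex function $g_k$ is nonnegative and even. Also $g_k(0)=0$. If every $\Delta_k$ vanishes, then $b=D=0$. Otherwise $\sum_kg_k$ is continuous and unbounded, so $0<b<\infty$ and
\begin{equation}\label{eq:saturate}
\sum_k g_k(1/b)=1~.
\end{equation}

Our first lemma says that imaginary scalings of an error control real ones.

\begin{lemma}\label{lem:real}
For instruments $\J$ and $\I=\J+\Delta$, and real $x$,
\begin{equation}
\|\J+x\Delta\|_\diamond\le\|\J+2ix\Delta\|_\diamond~.
\end{equation}
\end{lemma}

\begin{proof}
Let the state $\omega$ attain the left side. Put $\rho=(\J\otimes\id)(\omega)$ and $H=x(\Delta\otimes\id)(\omega)$. Then $\rho$ is a state, and $H$ is Hermitian and traceless. Let $\Pi_-$ project onto the negative eigenspace of $\rho+H$, and take the unitary $U=\Id-\Pi_-+i\Pi_-$. We have
\begin{align}
\operatorname{Re}\Tr[U(\rho+2iH)]&=1-\Tr[\Pi_-\rho]-2\Tr[\Pi_-H]\nonumber\\
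&\ge1-2\Tr[\Pi_-(\rho+H)]\nonumber\\
&=\|\rho+H\|_1~.
\end{align}
The first expression is at most $\|\J+2ix\Delta\|_\diamond$.
\end{proof}

The second lemma says that signals with similar phases add.

\begin{lemma}\label{lem:add}
Suppose that, for each $k$ in some set of locations, there is a test with $\tau_k(\J_k)=1-a_k\in[0,1]$ and $\tau_k(\Delta_k)=\kappa_k$. Suppose that all $\kappa_k$ lie in a sector of the complex plane with apex $0$ and half-angle $\beta<\pi/2$. Put $a=\sum_k a_k$ and $T=\sum_k|\kappa_k|$, summing over this set. Then, for $0\le t\le1$,
\begin{equation}
2D_\parallel\ge(1-ta)\,tT\cos\beta-(e^{tT}-1-tT)~.
\end{equation}
\end{lemma}

\begin{proof}
Mix each given test, with weight $t$, with the trivial test. Use the trivial test at all other locations. Equation~\eqref{eq:product} gives
\begin{equation}
2D_\parallel\ge\Big|\prod_k(1-ta_k+t\kappa_k)-\prod_k(1-ta_k)\Big|~.
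\end{equation}
Expand the difference in the $\kappa_k$. Every product of distinct factors $1-ta_j$ lies between $\max\{0,1-ta\}$ and $1$. The linear terms therefore have total component at least $(1-ta)\,tT\cos\beta$ along the bisector of the sector. The remaining terms have total modulus at most $\prod_k(1+t|\kappa_k|)-1-tT\le e^{tT}-1-tT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Assume $b>0$, and put $r=1/b$.

\emph{Upper bound.} By Lemma~\ref{lem:real} and the evenness of $g_k$,
\begin{equation}\label{eq:disc}
\|\J_k+z\Delta_k\|_\diamond\le1+g_k(r)
\end{equation}
at the four points $z=\pm r/2,\pm ir$. By convexity, Eq.~\eqref{eq:disc} holds on the rhombus with these vertices. This rhombus contains the disc $|z|\le R$, where $R=r/\sqrt5$.

Fix a circuit, and let $\rho(z)$ be its output when location $k$ applies the linear map $\J_k+z\Delta_k$. Its error is $\delta=\frac12\|\rho(1)-\rho(0)\|_1$. Choose $O$ with $\|O\|\le1$ such that the polynomial
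\begin{equation}
q(z)=\Tr[O\rho(z)]=\sum_jq_jz^j
\end{equation}
satisfies $q(1)-q(0)=2\delta$. The other operations in the circuit have diamond norm $1$. Thus Eqs.~\eqref{eq:saturate} and \eqref{eq:disc} give $|q(z)|\le\prod_k[1+g_k(r)]\le e$ on the disc, and Parseval's identity gives $\sum_j|q_j|^2R^{2j}\le e^2$. If $R>1$, the Cauchy--Schwarz inequality yields
\begin{equation}
2\delta\le\sum_{j\ge1}|q_j|\le\frac{e}{\sqrt{R^2-1}}~.
\end{equation}
Hence $\delta^2(R^2-1)\le e^2/4$, which is also true if $R\le1$. Adding $\delta^2\le1$, we obtain $\delta^2\le5(1+e^2/4)b^2<16b^2$.

\emph{Lower bound.} For each $k$, choose a test with $|\tau_k(\J_k+ir\Delta_k)|=1+g_k(r)$. Adjust its phase so that $\tau_k(\J_k)=1-a_k\in[0,1]$, and put $\kappa_k=\tau_k(\Delta_k)$. The triangle inequality gives
\begin{equation}
|\kappa_k|\ge b\,[a_k+g_k(r)]~.
\end{equation}
Consequently $a_k\le|\kappa_k|/b$ and, by Eq.~\eqref{eq:saturate}, $\sum_k|\kappa_k|\ge b$.

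Conjugating a test changes neither $a_k$ nor $|\kappa_k|$, so we may assume $\operatorname{Im}\kappa_k\ge0$. Divide the upper half-plane into four sectors of half-angle $\pi/8$. The locations in one of them have $T\ge b/4$, and they also have $a\le T/b$. Apply Lemma~\ref{lem:add} to these locations, choosing $t\le1$ so that $tT=\frac14\min\{1,b\}$. Then $ta\le\frac14$. Since $e^x-1-x\le0.14x$ on $[0,\frac14]$ and $\frac34\cos\frac\pi8>0.69$,
\begin{equation}
2D_\parallel\ge0.55\,tT\ge\tfrac2{15}\min\{1,b\}~.\qedhere
\end{equation}
\end{proof}

\section{Error Accumulation in Projective Measurements}\label{sec:proj}

We now take the reference to be an ideal MCM,
\begin{equation}\label{eq:target}
\J(\rho)=\sum_m\Pi_m\rho\,\Pi_m\otimes\kb mm~,
\end{equation}
where the projectors $\Pi_m$ sum to $\Id$ and have arbitrary ranks $d_m\ge1$. This includes parity checks and measurements with spectator qubits. Here $D$ can be estimated without solving a semidefinite program.

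Let $K_{m\mu}$ be Kraus operators of $\E_m$. We weight each one by its overlap with the target:
\begin{equation}\label{eq:M}
M_m=\sum_\mu\overline{z_{m\mu}}\,K_{m\mu}~,\qquad z_{m\mu}=\frac{\Tr[\Pi_mK_{m\mu}]}{d_m}~.
\end{equation}
This operator does not depend on the choice of Kraus operators. Indeed, $d_mM_m=\sum_{u,v}\E_m(\kb uv)\kb vu$, where $u$ runs over an orthonormal basis of the whole space and $v$ over one of the range of $\Pi_m$. For qubits, substituting $\E_m(\kb uv)=\frac1d\sum_{P,Q}\Lambda^{(m)}_{PQ}\bra vQ\ket uP$ gives
\begin{equation}\label{eq:MPTM}
M_m=\frac1{d\,d_m}\sum_{P,Q}\Lambda^{(m)}_{PQ}\,P\,\Pi_mQ~.
\end{equation}
Ideally $M_m=\Pi_m$. Put $G=\sum_m\Pi_mM_m$, and define the \emph{linear rate} and the \emph{quadrature rate} by
\begin{align}
\ell&=\|\Id-G\|~,\\
c&=\Big\|\sum_mM_m^\dagger(\Id-\Pi_m)M_m\Big\|^{1/2}~.
\end{align}

\begin{theorem}\label{thm:proj}
Let each reference $\J_k$ have the form of Eq.~\eqref{eq:target}, and let $\I_k$ be any instrument, with rates $\ell_k$ and $c_k$. Put $S=\sum_k\ell_k$ and $C=(\sum_kc_k^2)^{1/2}$. Then
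\begin{equation}
\tfrac1{13}\min\{1,S+C\}\le D_\parallel\le D\le2S+C~.
\end{equation}
For a single instrument,
\begin{equation}\label{eq:single}
\max\{\ell,c\}\le\|\I-\J\|_\diamond\le4\ell+2c~.
\end{equation}
\end{theorem}

Thus one $d\times d$ matrix per outcome fixes the worst-case error up to a constant, although each PTM is $d^2\times d^2$. We prove the theorem first, and then locate the two rates in the PTMs.

\subsection{Linear and Quadrature Rates}

Collect the outcomes into the operators
\begin{equation}
V=\sum_m\Pi_m\otimes\ket m~,\qquad W=\sum_mM_m\otimes\ket m~.
\end{equation}
Then $V$ is an isometry. With $L=\sum_m(\Id-\Pi_m)M_m\otimes\ket m$,
\begin{equation}\label{eq:split}
W=VG+L~,\qquad V^\dagger L=0~,\qquad\|L\|=c~.
\end{equation}
The next lemma shows that $W$ is one branch of the actual evolution, and that tests can measure its amplitudes.

\begin{lemma}\label{lem:branch}
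(a) The map $\rho\mapsto\E_m(\rho)-M_m\rho M_m^\dagger$ is CP. In particular, $\|G\|\le\|W\|\le1$.

(b) For any unit vectors $u$ and $y$ in the input and output spaces of $W$, there is a test with $\tau(\I)=\bra yW\ket u$ and $\tau(\J)=\bra yV\ket u$. In particular, $\|W-V\|\le\|\I-\J\|_\diamond$.
\end{lemma}

\begin{proof}
(a) By the Cauchy--Schwarz inequality,
\begin{equation}
\sum_\mu|z_{m\mu}|^2\le\frac1{d_m}\sum_\mu\Tr[\Pi_mK_{m\mu}^\dagger K_{m\mu}]\le1~.
\end{equation}
So the matrix $\delta_{\mu\nu}-\overline{z_{m\mu}}z_{m\nu}$ is positive semidefinite. Its entries are the coefficients of $K_{m\mu}\rho K_{m\nu}^\dagger$ in the stated map, which is therefore CP. Taking traces and summing over $m$ gives $W^\dagger W\le\Id$.

(b) Write $\ket y=\sum_ms_m\ket{y_m}\ket m$, with $s_m\ge0$ and unit vectors $y_m$. Let $\ket{\Omega_m}=d_m^{-1/2}\sum_v\ket v\ket v$, where $v$ runs over an orthonormal basis of the range of $\Pi_m$. Put $\ket\chi=\sum_ms_m\ket{\Omega_m}$, which is a unit vector. With $\ket0$ any fixed ancilla state, take
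\begin{equation}
A=\kb{u,0}{\chi}~,\qquad U=\sum_m\kb{\Omega_m}{y_m,0}\otimes\kb mm~.
\end{equation}
The $\Omega_m$ have orthogonal supports on the ancilla, so $\bra\chi K_{m\mu}^\dagger\otimes\Id\ket{\Omega_m}=s_m\overline{z_{m\mu}}$. Hence
\begin{equation}
\tau(\I)=\sum_{m,\mu}\bra{y_m}K_{m\mu}\ket u\,s_m\overline{z_{m\mu}}=\bra yW\ket u~.
\end{equation}
The same calculation for $\J$ gives $\bra yV\ket u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
\emph{Upper bound.} Fix a circuit. Purify its initial state, and dilate its intermediate channels to isometries. The instrument $\J_k$ amounts to applying $V_k$ and then copying the outcome into the environment. Let $\psi_k$ be the resulting unit vector just after location $k$. Let $\phi_k$ be the corresponding vector when every $V_j$ is replaced by $W_j$, so that $\|\phi_k\|\le1$.

By Lemma~\ref{lem:branch}(a), $\rho_\I$ is the output obtained from $\kb{\phi_N}{\phi_N}$ plus a positive operator, whose trace must be $1-\|\phi_N\|^2$. With $\delta_k=\|\phi_k-\psi_k\|$, it follows that
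\begin{equation}\label{eq:twoparts}
\tfrac12\|\rho_\I-\rho_\J\|_1\le\delta_N+\tfrac12(1-\|\phi_N\|^2)~.
\end{equation}
Since $W^\dagger W\ge G^\dagger G\ge G+G^\dagger-\Id\ge(1-2\ell)\Id$, location $k$ lowers the squared norm by at most $2\ell_k$. The last term in Eq.~\eqref{eq:twoparts} is therefore at most $S$.

For the vectors $\phi$ and $\psi$ entering a location, Eq.~\eqref{eq:split} gives
\begin{equation}
W\phi-V\psi=V[\phi-\psi+(G-\Id)\phi]+L\phi~.
\end{equation}
The two terms are orthogonal, so
\begin{equation}\label{eq:recursion}
\delta_k^2\le(\delta_{k-1}+\ell_k)^2+c_k^2~,\qquad\delta_0=0~.
\end{equation}
By induction and the triangle inequality in the plane, $\delta_k\le\sum_{j\le k}\ell_j+(\sum_{j\le k}c_j^2)^{1/2}$. Thus $D\le2S+C$. The case $N=1$, together with Lemma~\ref{lem:branch}(b), proves Eq.~\eqref{eq:single}.

\emph{Lower bound from $S$.} Assume $S>0$. The numerical radius of an operator is at least half its norm. So there are unit vectors $u_k$ for which $\kappa_k=\bra{u_k}G_k-\Id\ket{u_k}$ has $|\kappa_k|\ge\ell_k/2$. Lemma~\ref{lem:branch}(b), with $y=V_ku_k$, gives a test with $\tau_k(\J_k)=1$ and $\tau_k(\Delta_k)=\kappa_k$.

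We have $\operatorname{Re}\kappa_k\le0$ because $\|G_k\|\le1$. After conjugating some of the tests, all $\kappa_k$ lie in one quadrant. Apply Lemma~\ref{lem:add} with $a=0$, $\beta=\pi/4$, $T\ge S/2$, and $tT=\frac12\min\{1,S\}$. Since $e^x-1-x\le0.3x$ on $[0,\frac12]$ and $\cos\frac\pi4>0.7$, we get
\begin{equation}\label{eq:lowS}
\min\{1,S\}\le10D_\parallel~.
\end{equation}

\emph{Lower bound from $C$.} The reference $\bigotimes_k\J_k$ is itself projective. By Eq.~\eqref{eq:M}, the operators $V$, $W$, and $G$ of the product instrument are the tensor products of the individual ones. Choose unit vectors with $\|L_ku_k\|=c_k$. Put $u=\bigotimes_ku_k$, $\gamma_k=\|G_ku_k\|^2\le1$, and $\gamma=\prod_k\gamma_k$.

The component of $Wu$ in the range of $V$ has length $\sqrt\gamma$. The orthogonal component has squared length
\begin{equation}
\prod_k(\gamma_k+c_k^2)-\gamma\ge\gamma C^2~.
\end{equation}
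As $Vu$ is a unit vector in the range of $V$, Lemma~\ref{lem:branch}(b) gives
\begin{equation}
4D_\parallel^2\ge(1-\sqrt\gamma)^2+\gamma C^2\ge\frac{C^2}{1+C^2}~,
\end{equation}
where the last step minimizes over $\gamma$. Hence $\min\{1,C\}\le2\sqrt2D_\parallel$. Adding this to Eq.~\eqref{eq:lowS} completes the proof.
\end{proof}

\subsection{Readout and Repeatability}

Consider a single-qubit $Z$ measurement. Write $\bar m=1-m$ and $\sigma=(-1)^m$, and abbreviate $\Lambda^{(m)}$ to $\Lambda$. By Eq.~\eqref{eq:MPTM}, the four entries of $M_m$ are
\begin{align}
f_m&=\bra mM_m\ket m\nonumber\\
&=\tfrac12[\Lambda_{II}+\sigma\Lambda_{IZ}+\sigma\Lambda_{ZI}+\Lambda_{ZZ}]~,\\
h_m&=\bra mM_m\ket{\bar m}\nonumber\\
&=\tfrac12[\Lambda_{IX}+\sigma\Lambda_{ZX}-i\sigma\Lambda_{IY}-i\Lambda_{ZY}]~,\\
o_m&=\bra{\bar m}M_m\ket m\nonumber\\
&=\tfrac12[\Lambda_{XI}+\sigma\Lambda_{XZ}+i\sigma\Lambda_{YI}+i\Lambda_{YZ}]~,\\
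w_m&=\bra{\bar m}M_m\ket{\bar m}\nonumber\\
&=\tfrac12[\Lambda_{XX}+\Lambda_{YY}+i\sigma(\Lambda_{YX}-\Lambda_{XY})]~.
\end{align}
They come from four disjoint blocks of the PTM: the corners, the top and bottom edges, the left and right edges, and the center. The two rates are
\begin{equation}\label{eq:qubitrates}
\ell=\left\|\begin{pmatrix}1-f_0&-h_0\\-h_1&1-f_1\end{pmatrix}\right\|,\qquad
c=\left\|\begin{pmatrix}o_0&w_0\\w_1&o_1\end{pmatrix}\right\|.
\end{equation}

The corner sum $f_m$ is the probability that the input $\ket m$ both yields the outcome $m$ and remains in $\ket m$. With $\epsilon=1-\min\{f_0,f_1\}$, Eq.~\eqref{eq:qubitrates} gives
\begin{equation}\label{eq:ell}
\max\{\epsilon,|h_0|,|h_1|\}\le\ell\le\epsilon+\max\{|h_0|,|h_1|\}~.
\end{equation}
Each outcome block of the ideal Choi state has rank one, so the process fidelity is $(\sqrt{f_0}+\sqrt{f_1})^2/4$. The process infidelity therefore lies between $\epsilon/2$ and $\epsilon$.

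For example, the rounded entries reported in Ref.~\cite{Hashim} give
\begin{align}
f_0&\approx\tfrac12(0.51+0.49+0.49+0.49)=0.99~,\\
f_1&\approx\tfrac12(0.49+0.49+0.41+0.43)=0.91~.
\end{align}
The entries outside the corners are reported to be about $0.01$ or smaller. Hence $\ell\approx0.1$, roughly ten times the assignment infidelity of that measurement.

\subsection{Measurement Axis}

The effect of outcome $m$ is $E_m=\sum_\mu K_{m\mu}^\dagger K_{m\mu}=\sum_Q\Lambda^{(m)}_{IQ}Q$. Its tilt away from the $Z$ axis is measured by
\begin{equation}
\theta=|\bra mE_m\ket{\bar m}|=\sqrt{\Lambda_{IX}^2+\Lambda_{IY}^2}~,
\end{equation}
which is the same for both outcomes. This tilt accumulates linearly. To see why, write
\begin{equation}
\bra mE_m\ket{\bar m}=h_m+\sum_\mu\overline{\bra{\bar m}K_{m\mu}\ket m}\,\bra{\bar m}K_{m\mu}\ket{\bar m}~.
\end{equation}
By the Cauchy--Schwarz inequality, the sum has modulus at most $\sqrt{(1-f_0)(1-f_1)}\le\epsilon$. Equation~\eqref{eq:ell} then gives $(\epsilon+\theta)/3\le\ell\le2\epsilon+\theta$. For $N$ uses of any single-qubit MCM, Theorem~\ref{thm:proj} becomes
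\begin{equation}\label{eq:qubitlaw}
D=\Theta\big(\min\{1,\ N\epsilon+N\theta+\sqrt N\,c\}\big)~,
\end{equation}
where $\Theta$ hides only universal constants.

The answer changes if we compare the device with a \emph{noisy} model, and here we need Theorem~\ref{thm:budget}. Let both instruments prepare $\ket m$ on outcome $m$. Let the model have readout error $0<p\le\frac12$, with effects $\frac12(\Id\pm\eta Z)$ and $\eta=1-2p$. Let the device have effects $\frac12[\Id\pm(\eta Z+2\theta X)]$, where $\eta^2+4\theta^2\le1$.

The map $\J+ir\Delta$ has the same form, with the effects replaced by $F_\pm=\frac12[\Id\pm(\eta Z+2ir\theta X)]$. By duality, its diamond norm is the maximum of $\|F_+\otimes U_++F_-\otimes U_-\|$ over ancilla unitaries $U_\pm$. Diagonalizing $U_+^\dagger U_-$ reduces this to
\begin{align}
1+g(r)&=\max_\varphi\|\cos\varphi\,\Id+\sin\varphi\,(i\eta Z-2r\theta X)\|\nonumber\\
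&=\max_{0\le x\le1}\Big[\sqrt{1-\nu^2x^2}+2r\theta x\Big]~,
\end{align}
where $\nu^2=4p(1-p)$. Here we used that $\left(\begin{smallmatrix}\zeta&s\\s&\bar\zeta\end{smallmatrix}\right)$ has norm $|\zeta|+|s|$ for real $s$. For $N$ uses, the budget is therefore
\begin{equation}
b=\max_{0\le x\le1}\frac{2\theta x}{1/N+1-\sqrt{1-\nu^2x^2}}~.
\end{equation}
The denominator lies between $1/N+\nu^2x^2/2$ and $1/N+\nu^2x^2$. The first bound gives $b\le2\theta\min\{N,\sqrt N/\nu\}$. The second, at $x=\min\{1,1/(\nu\sqrt N)\}$, shows that $b$ is at least half of this. Thus
\begin{equation}
D=\Theta\big(\min\{1,\ N\theta,\ \sqrt{N/p}\,\theta\}\big)~.
\end{equation}
Leaving the tilt out of this model costs an error that grows linearly for at most about $1/p$ measurements. After that, it grows only as $\sqrt N$ until it saturates.

\subsection{Post-Measurement State}\label{sec:post}

The amplitude $o_m$ describes a tilt of the post-measurement state, and $w_m$ describes coherence that survives an incomplete collapse. By Eq.~\eqref{eq:qubitrates}, $c$ is within a factor of two of the largest of their moduli. No circuit can make these amplitudes add faster than in quadrature. They dominate the estimate of $D$ only while $N\lesssim(c/\ell)^2$. The entries of Ref.~\cite{Hashim} give $c\lesssim0.03$, so for that measurement the linear term is the larger one at every $N$.

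Table~\ref{tab:examples} compares three noisy measurements with the same process fidelity. The first flips the reported outcome. The other two apply $U_\alpha=e^{-i\alpha Y}$ after or before an ideal measurement. Equation~\eqref{eq:M} gives $M_m=\cos^2\!\alpha\,\Pi_m$, $M_m=\cos\alpha\,U_\alpha\Pi_m$, and $M_m=\cos\alpha\,\Pi_mU_\alpha$, respectively.

\begin{table}[h]
\caption{\textbf{Three growth laws at equal fidelity.} All three instruments have $f_0=f_1=\cos^2\alpha$, with $0<\alpha\le\pi/4$. The last column holds up to constants and is capped at $1$.}
\label{tab:examples}
\begin{ruledtabular}
\begin{tabular}{lccc}
Error & $\ell$ & $c$ & $D$\\
\hline
Flip with probability $\sin^2\alpha$ & $\sin^2\alpha$ & $0$ & $N\alpha^2$\\
Rotation after & $\sin^2\alpha$ & $\sin\alpha\cos\alpha$ & $\sqrt N\alpha$\\
Rotation before & $\sin\alpha$ & $0$ & $N\alpha$\\
\end{tabular}
\end{ruledtabular}
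\end{table}

The two rotations also have the same single-use distance, $\frac12\|\Delta\|_\diamond=\sin\alpha$. This is an upper bound because it is the distance of $U_\alpha$ from the identity. It is attained on $\ket0$ for the rotation after, and on an eigenvector of $U_\alpha^\dagger\Pi_0U_\alpha-\Pi_0$ for the rotation before.

The first two rows have the same worst-case Bures distance for every $N$. In both, every circuit has root fidelity at least $\cos^N\!\alpha$, with equality on the input $\ket0^{\otimes N}$. For the flip, this follows from $\rho_\I\ge\cos^{2N}\!\alpha\,\rho_\J$. For the rotation, each location multiplies the overlap of the purified states by $\cos\alpha$, since $\sum_m\Pi_mU_\alpha\Pi_m=\cos\alpha\,\Id$. Within each of these two pairs, the ratio of the circuit errors is unbounded. This proves the claim made in Sec.~\ref{sec:intro}.

\section{Conclusions}\label{sec:conclusions}

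We have determined, up to universal constants, the largest error that a given list of instruments can cause in a circuit. Theorem~\ref{thm:budget} replaces the sum of diamond distances by a budget that is always attained to within a constant, however small the error. Theorem~\ref{thm:proj} assigns a growth law to the blocks of the PTMs. It complements the error-generator description of MCMs \cite{Wysocki}, which identifies physical mechanisms to first order. For measurements of higher rank, the blocks $\Pi_m(\Id-G)\Pi_m$ also record disturbance inside an eigenspace, such as a rotation of spectator qubits, which tests of repeatability cannot see.

Several ingredients have precedents. Equation~\eqref{eq:b} has the form of an Orlicz norm, and such implicit formulas are standard for sums of independent random variables \cite{Latala}. Lemma~\ref{lem:real} is related to the complex convexity of the trace norm \cite{Davis}. Treating the output of a circuit as a polynomial follows the polynomial method \cite{Beals}, and cat-state probes come from metrology \cite{Bollinger}. The operator $M_m$ is a version of the leading Kraus operator of Ref.~\cite{Carignan}, modified to be linear in the instrument. The split into linear and square-root growth is known asymptotically for the Fisher information \cite{ZhouJiang}, and Eq.~\eqref{eq:recursion} adapts the recursions of Refs.~\cite{Kurdzialek,Huang}.

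Finally, Eq.~\eqref{eq:qubitlaw} answers the worst-case version of the question raised in Ref.~\cite{Hashim} about randomized benchmarks of MCMs \cite{Govia,Hothem}. A benchmark that reports the process infidelity of a single-qubit MCM predicts a circuit error of order $N\epsilon$. While $N\epsilon\ll1$, this prediction has the right order if and only if $\theta=O(\epsilon)$ and $c=O(\sqrt N\epsilon)$. More generally, any model of the instruments predicts the outputs of all circuits accurately if and only if its budget $b$ is small. These statements assume Markovian errors, and we have not optimized the constants. They also concern the worst circuit: a particular one, such as a randomly compiled circuit \cite{Beale}, may do much better.

\end{document}
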